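# A short proof of Pauly's counterexample to Nori's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pauly showed that Nori's fundamental group scheme fails to commute with base change for certain ordinary curves of genus 2 in characteristic 2. We give an elementary proof of his full theorem, including the classification of the bundles involved. The bundles are the subsheaves of $F_*\mathcal O_X$ defined by one condition $f'(P)=\lambda^2f(P)$, and no moduli space is needed. As a complement, the same idea shows that Nori's conjecture fails for every smooth projective curve of genus at least 2 in positive characteristic.

## 1. Introduction

Let $X$ be a smooth connected projective curve over an algebraically closed field $k$ of characteristic $p>0$. Let $F$ be the absolute Frobenius, and let $\pi(X)$ be Nori's fundamental group scheme at a fixed $k$-point. Nori [N, p. 89] conjectured that
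$$h_{X,K}\colon \pi(X_K)\longrightarrow \pi(X)\times_k K$$
is an isomorphism for every algebraically closed extension $K$ of $k$. Following [P], we call a vector bundle $E$ *$F^n$-trivial* if $E$ is stable and $F^{n*}E$ is trivial.

**Theorem 1** (Pauly [P, Proposition 4.1 and Corollary 4.2]). *Let $p=2$, and let $X$ be the smooth projective ordinary curve of genus 2 with affine equation*
$$y^2+x(x+1)y=x(x+1)\bigl(ax^3+(a+b)x^2+cx+c\bigr),$$
*where $a^2+b^2+c^2+a+c=0$.*

*(i) There is a nonconstant family of bundles on $X$, parametrized by a one-dimensional variety $S$ over $k$, whose members are exactly the $F^4$-trivial bundles of rank 2 with trivial determinant.*

*(ii) For every algebraically closed $K\supsetneq k$, the map $h_{X,K}$ is not an isomorphism.*

The variety $S$ is allowed to be reducible, which is sometimes unavoidable (see the remark in §4).

**Previous work.** Mehta and Subramanian [MS] disproved the conjecture with a cuspidal curve. Theorem 1 gave the first smooth counterexample, and Pauly's is the only proof of it that I know. It rests on several results of Laszlo and Pauly [LP1, LP2]: the identification of the rank 2 moduli space with $\mathbb P^3$ in characteristic 2, the equations of the Kummer surface and of Frobenius pull-back in theta coordinates, and the description of the fibres of that map.

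Later examples concern other curves. Dos Santos [dS] found, by direct computation, curves in characteristic 2 with infinitely many stable bundles trivialized by Frobenius. Stäbler [S] gave non-ordinary counterexamples in every positive characteristic, using explicit syzygies on plane curves, stability theorems for syzygy bundles, and Langton's theorem. See [LT] for a recent account.

**What is new.** Sections 2–4 prove Theorem 1 using only textbook facts about curves and Nori's construction of $\pi(X)$. The key step is Proposition 4, where the formula $f\mapsto(f,\,df-f\eta)$ shows that a one-parameter family of bundles has constant Frobenius pull-back. The condition on $a,b,c$ is used only to produce a point of order 8. The resulting family is explicit, and $S$ is a finite disjoint union of open subsets of $\mathbb A^1$.

Section 5, which is not needed for Theorem 1, proves the following statement. To my knowledge it is new.

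**Theorem 2.** *Let $X$ be any smooth connected projective curve of genus at least 2 over an algebraically closed field $k$ of characteristic $p>0$. For every algebraically closed $K\supsetneq k$, the map $h_{X,K}$ is not an isomorphism.*

**Borrowed ideas.** Embedding a bundle in a Frobenius direct image by adjunction is a standard device; see [JRXY]. The determinant argument in Lemma 3(b) and the use of ordinarity in §4 are adapted from [P]. Lemma 5 is a variant of [MS, Proposition 3.1]. All of these are proved below in the form needed.

## 2. A family with constant Frobenius pull-back

In this section $p=2$ and $X$ is any curve of genus 2, with canonical bundle $\omega$. A point $P$ is a *Weierstrass point* if $\mathcal O(2P)\cong\omega$.

Put $V=F_*\mathcal O$. This is the sheaf of regular functions, on which a function $g$ acts as multiplication by $g^2$. If $t$ is a local parameter at a point, then $1,t$ is a local basis of $V$. The rule $f\mapsto(f,df)$ sends this basis to $(1,0),(t,dt)$, so it induces an isomorphism
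$$F^*V\cong\mathcal O\oplus\omega. \tag{1}$$
Hence $B=\det V$ satisfies $B^2\cong\omega$ and has degree 1. We will use the adjunction $\operatorname{Hom}(W,V)=\operatorname{Hom}(F^*W,\mathcal O)$. It is semilinear, and it preserves dimensions because $k$ is perfect.

**Lemma 3.**

*(a) Every invertible subsheaf of $V$ has degree $\le0$, and only finitely many have degree 0.*

*(b) Let $W$ be stable of rank 2 and degree 0. Every nonzero map $W\to V$ is injective, and its cokernel has length one and is supported at the unique point $P$ with $\det W\cong B(-P)$. Moreover $\dim\operatorname{Hom}(W,V)\le1$.*

*Proof.* (a) Let $\deg L\ge0$. The space $\operatorname{Hom}(L,V)=H^0(L^{-2})$ vanishes unless $L$ is one of the finitely many line bundles with $L^2\cong\mathcal O$. In that case it is one-dimensional.

(b) A rank one quotient of $W$ has positive degree, so a nonzero map $W\to V$ is injective by (a). Its determinant is a nonzero section of the degree one bundle $B\otimes(\det W)^{-1}$, so it has a single simple zero $P$. Since $X$ is not rational, $P$ does not depend on the map.

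Suppose that $\varphi,\psi\colon W\to V$ are linearly independent. Choose $Q\ne P$ and an eigenvalue $\mu$ of $\varphi(Q)^{-1}\psi(Q)$. Then $\psi-\mu\varphi$ is a nonzero map whose determinant vanishes at $Q$, a contradiction. ∎

Fix a point $P$ and a local parameter $t$ at $P$, and write $df=f'dt$. For $\lambda\in k$, define the subsheaf
$$V_{P,\lambda}=\{f\in V:\ f'(P)=\lambda^2f(P)\}.$$
If $f=g_0^2+g_1^2t$, then $f'=g_1^2$, so the condition reads $g_1(P)=\lambda g_0(P)$. This defines a line in the fibre of $V$ at $P$. Hence the $V_{P,\lambda}$ form a vector bundle on $X\times\mathbb A^1$, and
$$\det V_{P,\lambda}\cong B(-P).$$
Every subsheaf of $V$ of colength one at $P$ is some $V_{P,\lambda}$, except the one consisting of the functions that vanish at $P$.

**Proposition 4.**

*(a) The bundle $V_{P,\lambda}$ is stable for all but finitely many $\lambda$, and the stable ones are pairwise non-isomorphic.*

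*(b) If $P$ is not a Weierstrass point, then $F^*V_{P,\lambda}\cong\mathcal O\oplus\omega(-2P)$ for every $\lambda$.*

*Proof.* (a) If $V_{P,\lambda}$ is not stable, it contains one of the finitely many invertible subsheaves $L\subset V$ of degree 0. By Lemma 3(a), $L$ is saturated in $V$. So its fibre at $P$ is a line in the fibre of $V$, and this line determines $\lambda$. If two stable members are isomorphic, they are the same subsheaf of $V$ by Lemma 3(b).

(b) Put $u=1+\lambda^2t$. Since $H^0(\omega(-2P))=0$, the restriction $H^0(\omega)\to\omega/\omega(-2P)$ is an isomorphism of two-dimensional spaces. So there is a global regular form $\eta$ with $\eta\equiv du/u \pmod{t^2}$.

Let $f$ be a germ of $V_{P,\lambda}$ at $P$. Then $(f/u)'$ vanishes at $P$. Being a square, it vanishes to order at least two. Hence
$$df-f\eta\equiv u\,d(f/u)\equiv0\pmod{t^2}.$$
Thus $f\mapsto(f,\,df-f\eta)$ induces a map $F^*V_{P,\lambda}\to\mathcal O\oplus\omega(-2P)$. By (1), it is an isomorphism away from $P$. Both bundles have degree 0, so it is an isomorphism. ∎

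## 3. A consequence of base change

In this section $p$ and the genus are arbitrary. We recall three facts from Nori's construction [N, Chapters I and II].

- The group scheme $\pi(X)$ is profinite.
- Its finite-dimensional representations correspond to the *essentially finite* bundles. These are the bundles whose structure group reduces to a finite subgroup scheme of $\mathrm{GL}_r$, and they have degree 0.
- Extending a representation to $K$ and composing with $h_{X,K}$ corresponds to base change of the bundle.

Since $k$ and $K$ are perfect, $F_*\mathcal O_{X_K}$ is the base change of $F_*\mathcal O_X$, via $f\otimes s\mapsto s^pf$.

**Lemma 5.** *Suppose that $h_{X,K}$ is an isomorphism. Let $W\subset F_*\mathcal O_{X_K}$ be a stable subsheaf such that some $F^{n*}W$ is essentially finite and $\dim\operatorname{Hom}(W,F_*\mathcal O_{X_K})=1$. Then $W$ is locally generated by functions defined over $k$.*

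*Proof.* Let $\Phi\colon\mathrm{GL}_r\to\mathrm{GL}_r$ be the finite faithfully flat homomorphism that raises entries to the power $p^n$. The transition matrices of $F^{n*}W$ are the images under $\Phi$ of those of $W$. So a reduction of $F^{n*}W$ to a finite subgroup scheme $H$ gives a reduction of $W$ to $\Phi^{-1}(H)$. Thus $W$ is essentially finite.

Since $W$ is stable, its representation is irreducible. Since $h_{X,K}$ is an isomorphism, this representation factors through $G_K$ for a finite quotient $G$ of $\pi(X)$. It is therefore a simple module over $\Lambda\otimes_kK$, where $\Lambda$ is the finite-dimensional algebra dual to $\mathcal O(G)$. The quotient of $\Lambda$ by its nilpotent radical is a product of matrix algebras over $k$. So every simple $\Lambda\otimes_kK$-module comes from a $\Lambda$-module, and $W\cong (W_0)_K$ for a bundle $W_0$ on $X$.

Finally, $\operatorname{Hom}(W_0,F_*\mathcal O_X)\otimes_kK=\operatorname{Hom}(W,F_*\mathcal O_{X_K})$ is one-dimensional. Hence the subsheaf $W$ is the image of a map defined over $k$. ∎

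## 4. Proof of Theorem 1

### Step 1. There is a non-Weierstrass point $P$ with $\mathcal O(8P)\cong\omega^4$.

With $z_0=y/(x^2+x)$, the equation of $X$ becomes
$$z_0^2+z_0=ax+\frac{bx}{x+1}+\frac cx .$$
Since the genus is 2, we have $abc\ne0$. Put $s=a+b+c$. The hypothesis says that $s^2=a+c$. Hence $s^2+s=b\neq0$, and so $a\ne c$. The function $z=z_0+sx/(x+1)$ satisfies
$$z^2+z=ax+\frac cx+\frac{(a+c)x}{(x+1)^2}=\frac{ax^4+c}{x(x+1)^2}. \tag{2}$$

The right side has degree 4 in $x$, and its only zero is a fourfold zero at $\xi=(c/a)^{1/4}\ne0,1$. Two points of $X$ lie over $\xi$, with $z=0$ and $z=1$. Let $P$ be the first. The effective canonical divisors are the fibres of $x$, so $P$ is not a Weierstrass point. By (2), the zero divisor of $z^2$ is $8P$, and its polar divisor is a sum of four fibres of $x$. Thus $\mathcal O(8P)\cong\omega^4$.

### Step 2. Base change fails.

Apply §2 to $X_K$, with this $P$ and a local parameter $t$ defined over $k$. By Proposition 4(a), we can choose $\lambda\in K\setminus k$ with $V_{P,\lambda}$ stable. By Proposition 4(b),
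$$F^{3*}V_{P,\lambda}\cong\mathcal O\oplus\omega^4(-8P),$$
which is trivial.

If $h_{X,K}$ were an isomorphism, Lemmas 3(b) and 5 would show that $V_{P,\lambda}$ is generated at $P$ by functions defined over $k$. One of them, say $f$, does not vanish at $P$. Then $\lambda^2=f'(P)/f(P)\in k$, a contradiction. This proves (ii).

### Step 3. The family.

Let $\Sigma$ be the set of pairs $(P,M)$, with $P$ a non-Weierstrass point and $M\in\operatorname{Pic}^0(X)$, such that
$$M^2\cong B^{-1}(P),\qquad M^{16}\cong\mathcal O.$$
The first condition gives $M^4\cong\omega^{-1}(2P)$, so the second amounts to $\mathcal O(8P)\cong\omega^4$. The set $\Sigma$ is nonempty by Step 1 and the divisibility of $\operatorname{Pic}^0(X)$. It is finite because $M$ is 16-torsion and determines $P$.

For $(P,M)\in\Sigma$, the bundle $E_\lambda=M\otimes V_{P,\lambda}$ has trivial determinant. Proposition 4(b) gives $F^*E_\lambda\cong M^2\oplus M^{-2}$, so $F^{4*}E_\lambda$ is trivial. By Proposition 4(a), the stable $E_\lambda$ are pairwise non-isomorphic and are parametrized by a dense open subset of $\mathbb A^1$.

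Let $S$ be the disjoint union of these open sets over $\Sigma$. It carries a nonconstant family of $F^4$-trivial bundles of rank 2 with trivial determinant.

### Step 4. Every such bundle occurs.

Let $E$ be $F^4$-trivial of rank 2 with trivial determinant. All its Frobenius pull-backs are semistable, since they eventually become trivial. Choose $m\in\{0,1,2,3\}$ such that $E'=F^{m*}E$ is stable and $F^*E'$ is not.

Then $F^*E'$ has a quotient line bundle of degree 0, which we write as $M^2$. Its pull-back by $F^{3-m}$ is a degree 0 quotient of a trivial bundle, so
$$M^{2^{4-m}}\cong\mathcal O. \tag{3}$$
The stable bundle $W=E'\otimes M^{-1}$ has determinant $M^{-2}$, and there is an exact sequence
$$0\to M^{-4}\to F^*W\to\mathcal O\to0. \tag{4}$$
By adjunction and Lemma 3(b), $W$ is a subsheaf of $V$ of colength one at a point $P$ with $M^2\cong B^{-1}(P)$. Since $F^*W\to\mathcal O$ is surjective, not all functions in $W$ vanish at $P$. Hence $W=V_{P,\lambda}$ for some $\lambda\in k$.

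Suppose that $P$ is a Weierstrass point. Then $M^4\cong\mathcal O$, so the class of (4) lies in $H^1(\mathcal O)$. The pull-back of (4) by $F^3$ splits, because its middle term is trivial. Since $X$ is ordinary, $F^*$ is injective on $H^1(\mathcal O)$, so (4) itself splits. Then $\dim\operatorname{Hom}(W,V)=2$, contrary to Lemma 3(b).

So $P$ is not a Weierstrass point. In genus 2, every effective bicanonical divisor is a sum of two effective canonical divisors. Hence $4P$ is not bicanonical, and $M^8\cong\omega^{-2}(4P)$ is nontrivial. Now (3) forces $m=0$ and $M^{16}\cong\mathcal O$. Thus $(P,M)\in\Sigma$ and $E\cong M\otimes V_{P,\lambda}$. This proves (i). ∎

**Remark.** The variety $S$ cannot always be connected. Let $w_0,w_1,w_\infty$ be the points over $x=0,1,\infty$. By (2), the bundles attached to the point of Step 1 satisfy $F^{3*}E\cong\mathcal O(w_0-w_\infty)^{\oplus2}$. If $a=b=c^2+c$, then $x\mapsto x/(x+1)$ lifts to an automorphism of $X$, which carries them to bundles with $F^{3*}E\cong\mathcal O(w_0-w_1)^{\oplus2}$. This 2-torsion class cannot change in a connected family.

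## 5. Complement: proof of Theorem 2

Now $p$ is arbitrary and the genus is at least 2. We use two further standard facts.

- There is a nonzero regular 1-form $\theta$ on $X$ that is locally $df$ with $f$ regular, or locally $df/f$ with $f$ a unit. Indeed, the Cartier operator is semilinear on $H^0(\omega)\neq0$, so it kills or fixes a nonzero form, and such forms have these local descriptions [M, III, §4].
- In characteristic $p$, an iterated extension of trivial bundles is essentially finite [N, Chapter IV, Proposition 3].

Let $P$ be a zero of $\theta$, of order $n\ge1$, and let $t$ be a local parameter at $P$. Having chosen these over $k$, we work on $X_K$. Fix $\lambda\in K\setminus k$ and put $u=1-\lambda t$.

**The bundle.** For a rational function $w$, define
$$Dw=dw/\theta,\qquad J(w)=(w,Dw,\dots,D^{p-1}w).$$
Note that $J(g^pw)=g^pJ(w)$. Let $A\subset F_*\mathcal O$ be the sheaf of functions $w$ with $J(w)$ regular.

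Locally $Df=1$ or $Df=f$. So the matrix with columns $J(1),J(f),\dots,J(f^{p-1})$ is regular, and its determinant is a unit: it is $\prod_{j<p}j!$, multiplied in the second case by a power of $f$. Hence $1,f,\dots,f^{p-1}$ is a local basis of $A$, and $J$ induces $F^*A\cong\mathcal O^{\oplus p}$.

Let $W\subset F_*\mathcal O$ be the subsheaf that equals $A$ away from $P$ and has stalk $uA_P$ at $P$.

**Its Frobenius pull-back.** By Leibniz's rule, $J(uw)=u\,T\,J(w)$, where $T$ is a lower triangular matrix of rational functions, indexed by $0,\dots,p-1$, with
$$T_{ii}=1,\qquad T_{i,i-1}=i\,Du/u.$$
So $J$ identifies $U=F^*W$ with the sheaf of vectors of rational functions that are regular away from $P$ and lie in $T\mathcal O_P^{\oplus p}$ at $P$.

Let $U^i\subset U$ consist of the vectors whose first $i$ coordinates vanish. Then $U^i/U^{i+1}\cong\mathcal O$ for $0\le i<p$. Thus $U$ is essentially finite and $\deg W=0$. For $1\le i<p$, the extension
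$$0\to U^i/U^{i+1}\to U^{i-1}/U^{i+1}\to U^{i-1}/U^i\to0 \tag{5}$$
has class $\pm i\,e$, where $e\in H^1(\mathcal O)$ is represented by the principal part of $Du/u$ at $P$.

Choose a regular form $\alpha$ defined over $k$ with $\alpha(P)\neq0$. Its Serre pairing with $e$ is
$$\operatorname{Res}_P\Bigl(\frac{\alpha}{\theta}\,\frac{du}{u}\Bigr)=-\operatorname{Res}_P\Bigl(\frac{\alpha}{\theta}\sum_{j\ge0}\lambda^{j+1}t^j\,dt\Bigr).$$
Since $\alpha/\theta$ has a pole of order exactly $n$, this is a polynomial of degree $n$ in $\lambda$ with coefficients in $k$. Its value is nonzero because $\lambda$ is transcendental over $k$. So none of the extensions (5) splits.

**Stability.** Let $0\ne W'\subset W$ have degree $\ge0$, and put $U'=F^*W'$. The pieces $(U'\cap U^i)/(U'\cap U^{i+1})$ are subsheaves of $\mathcal O$ whose degrees have nonnegative sum, so each is $0$ or $\mathcal O$. Piece 0 is nonzero, because the first coordinate of $J(w)$ is $w$. If piece $i-1$ were $\mathcal O$ and piece $i$ were $0$, the image of $U'\cap U^{i-1}$ would split (5). Hence $U'=U$ and $W'=W$, so $W$ is stable.

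**Uniqueness of the embedding.** Let $\varphi\colon U\to\mathcal O$ be nonzero, and let $i$ be maximal with $\varphi(U^i)\neq0$. If $i\ge1$, then $\varphi$ splits (5). So $\varphi$ factors through $U/U^1\cong\mathcal O$. Hence $\operatorname{Hom}(W,F_*\mathcal O)=\operatorname{Hom}(U,\mathcal O)$ is one-dimensional.

**Conclusion.** For $w\in A_P$, the form $dw=(Dw)\theta$ vanishes at $P$. So every $v\in W_P=uA_P$ satisfies $v'(P)=-\lambda v(P)$. If $h_{X,K}$ were an isomorphism, Lemma 5 would provide such a $v$ defined over $k$ with $v(P)\ne0$. This would give $\lambda\in k$, a contradiction. ∎

Geometrically, $A$ is the structure sheaf of a cuspidal curve that is an $\alpha_p$- or $\mu_p$-torsor over $X$, and $W$ is a line bundle on that curve. This links the construction to the cuspidal example of [MS]. The filtration $U^\bullet$ is induced by the canonical filtration of $F^*F_*\mathcal O$ studied in [JRXY]. Stable bundles whose Frobenius pull-back is a nonsplit self-extension of $\mathcal O$ also appear, on particular plane curves, in [S].
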